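\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cav}{cav}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Optimal Collection of Social Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An intermediary buys correlated signals from consumers, each of whom may refuse, and sells them to a producer. We study how it should collect the data when the consumers' reports can be coded and randomized in any way. For Gaussian data with any covariance matrix, correlated Gaussian noise is optimal, and the profit is given by an eigenvalue formula with one multiplier per consumer. For arbitrary distributions, we find a necessary and sufficient condition for intermediation to be profitable. When three or more consumers know their own valuations, all trade in data destroys surplus, yet the condition holds for generic finite distributions, however weak the dependence. Data unions do not prevent this trade unless one union includes everyone.
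\end{abstract}

\section{Introduction}

\paragraph{Consent and Social Data}
Privacy regulation lets a consumer withhold her own data from a digital platform. It does not let her withhold what can be inferred about her from the data of others. A platform therefore pays each consumer only for what her data add to everyone else's. Bergemann, Bonatti and Gan (2022), henceforth BBG, and Acemoglu et al.\ (2022) show that this data externality can push the price of data toward zero and sustain trade that destroys surplus.

These conclusions come from comparing a few ways of collecting data. Acemoglu et al.\ let each consumer share a Gaussian signal or keep it. BBG compare named and anonymized signals in a symmetric population, and then add common and idiosyncratic noise. A platform that writes the software on its users' devices has many more options. It can ask for any function of a consumer's data, and it can correlate the noise in the answers as it likes. To know how much protection consent provides, one must know what the platform does with this freedom.

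\paragraph{A Model of Data Collection}
We keep the markets and the timing of BBG. We drop symmetry and allow every policy under which the intermediary knows who sent which report. With $N$ consumers, a policy determines $N+1$ experiments: the dataset when all accept, and the dataset left by each refusal. The first determines revenue and the others determine outside options. They cannot be chosen separately, because the intermediary can always ignore a report that it has received.

For finite data and a general product market, we reduce this problem to ordinary persuasion with one convex multiplier per consumer (Proposition \ref{dual}). For quadratic payoffs, a simple family of multipliers bounds the profit of every policy by a sum of eigenvalues (Proposition \ref{bound}). Our two main results show that this bound is exact in value for Gaussian data and exact in sign for all data.

\paragraph{The Optimal Data Policy}
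Proposition \ref{gauss} solves the Gaussian problem for every covariance matrix, every market size and heterogeneous privacy costs. No coding of reports improves on adding correlated Gaussian noise. In a symmetric network, the intermediary collects the principal components with the largest variance and those with the smallest, and it discards those in between. The former are what the producer values. The latter make each consumer dispensable. In BBG's additive Gaussian model, the optimal noise in large markets sums to zero across consumers. It earns the whole value of aggregate demand information, up to a constant, without anonymizing anyone (Proposition \ref{large}).

Proposition \ref{profit} determines, for every data structure, whether any policy is profitable. The answer differs sharply from the Gaussian benchmark, in which trade requires strong correlation or a large market. Suppose that consumers know their valuations, so that all trade in data is harmful. Then consent can prevent trade only if every consumer's expected valuation is an \emph{exactly affine} function of the others' valuations (Corollary \ref{generic}). This fails generically, even for distributions arbitrarily close to independence.

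\paragraph{Implications for Privacy}
A leading proposal is to let consumers bargain through data unions. Our results extend to any partition into unions. Generically, harmful trade survives unless there is only one. In the additive Gaussian model without signal noise, three equal unions leave the intermediary's profit exactly where it is under individual consent (Proposition \ref{unions}). Finally, an intermediary that can commit to see only the sum of the reports does best by selling no data and charging consumers for protection (Proposition \ref{commit}).

\paragraph{Related Literature}
Besides the two articles above, Choi, Jeon and Kim (2019) study excessive collection under data externalities, and Sun (2026) studies the effect on third parties of disclosing data that a firm already holds. The closest work on design is Ichihashi (2021). His firm chooses which signals about a common state to request, and in some cases its problem is solved by a two-step concavification. Here each consumer can supply only a function of her own signal. The data structure therefore limits how substitutable the reports can be made, and our results measure that limit.

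Proposition \ref{dual} builds on Kamenica and Gentzkow (2011) and on the price functions of Dworczak and Martini (2019) and Dworczak and Kolotilin (2024). Bounding quadratic persuasion through the covariance of posterior means is due to Tamura (2018), and Smolin and Yamashita (2026) use dual certificates to establish the optimality of linear signals in games. Those problems have no right of refusal. The signals of Strack and Yang (2024) are independent of protected variables, whereas ours must be computable without them.

Noise that cancels in the aggregate appears in Smolin and Yamashita (2026) and in private averaging (Sabater, Bellet and Ramon 2020; Vithana et al.\ 2024). Our coding lemma adapts the one-time truth table of Ishai et al.\ (2013) to the model of Feige, Kilian and Naor (1994). The threats in Proposition \ref{commit} follow Jehiel, Moldovanu and Stacchetti (1996) and Segal (1999).

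\section{Model}

\subsection{Product Market}
There are $N\geq 2$ consumers and one producer with constant marginal cost. Consumer $i$ has willingness to pay $w_i$. She buys a quantity $q_i$ at unit price $p_i$ and obtains $(w_i-p_i)q_i-q_i^2/2$. For a signal $X$, let
\[
G_i(X)\triangleq\var\big[\E[w_i\mid X]\big].
\]
Suppose that the producer knows $X$ and that consumer $i$ has information $I_i$, which includes $X$. The optimal price is the average of $\E[w_i\mid X]$ and marginal cost. Up to constants, the producer then earns $\frac14G_i(X)$ from consumer $i$, who obtains $\frac12G_i(I_i)-\frac38G_i(X)$. This is Proposition 1 of BBG, whose computation does not use symmetry.\footnote{Numbered references to BBG follow arXiv:2004.03107.}

\subsection{Data Environment}
Consumer $i$ observes a signal $s_i$ in a standard Borel space. The joint distribution of $(w,s)$, which we call the data structure, is arbitrary, except that each $w_i$ has finite variance. The part of $w_i$ that the data can explain is
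\[
v_i\triangleq\E[w_i\mid s]-\E[w_i].
\]

\subsection{Data Market}

\begin{definition}[Report Policy]
A report policy consists of a random variable $r$, independent of $(w,s)$ and hidden from the intermediary, and of reports $x_i=f_i(s_i,r)$. The dataset is $X=(x_1,\dots,x_N)$ if all consumers accept, and $X_{-i}=(x_j)_{j\neq i}$ if only $i$ refuses.
\end{definition}

Our upper bounds hold for a larger class, which also allows a trusted party to process the signals jointly.

\begin{definition}[Monotone Policy]
A monotone policy is a list $(X,X_{-1},\dots,X_{-N})$ of signals about $s$, independent of $w$ given $s$, with two properties for each $i$.
\begin{enumerate}
\item \emph{Consent.} The distribution of $X_{-i}$ given $s$ depends only on $s_{-i}$.
\item \emph{Monotonicity.} $X_{-i}$ is a garbling of $X$.
\end{enumerate}
\end{definition}

Every report policy is monotone.

\subsection{Equilibrium and Timing}
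The intermediary announces a policy and a payment for each consumer. Consumers accept or refuse simultaneously, before they see their signals. The intermediary then sells the dataset to the producer and shares it with all consumers, as is optimal by Lemma 2 of BBG. Finally, the product market opens. We select the intermediary's best equilibrium. We may assume that everyone accepts, since a report can be constant.

As in Appendix B of BBG, a consumer sees her own report whether or not she submits it. She thus knows $(s_i,X)$ after either decision, and she accepts for a payment of $\frac38(G_i(X)-G_i(X_{-i}))$. The producer pays $\frac14\sum_iG_i(X)$. We study the more general objective
\begin{equation}\label{R}
R=\sum_{i=1}^N\Big[a_iG_i(X)-b_i\big(G_i(X)-G_i(X_{-i})\big)\Big],\qquad a_i\geq0,\ b_i>0.
\end{equation}
The \emph{baseline weights} are $a_i=1/4$ and $b_i=3/8$. The model of Acemoglu et al.\ (2022) has $a_i=1$, with $b_i$ equal to consumer $i$'s value of privacy. Let $R^*\geq0$ be the supremum of \eqref{R} over monotone policies.

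\subsection*{Discussion of Model Features}

\noindent\textbf{Monotonicity}\quad An intermediary that knows who sent each report can delete one and see what a refusal would have left. Monotonicity says that it cannot commit to know less than this. Anonymization is such a commitment, since one cannot delete $i$'s entry from an unlabeled list. We compare our solution with anonymization in Section \ref{secLarge} and drop monotonicity in Section \ref{secCommit}.

\smallskip
\noindent\textbf{Shared Randomness}\quad The variable $r$ plays the role of the common and idiosyncratic noise in BBG. It can be generated on the consumers' devices.

\smallskip
\noindent\textbf{Learning}\quad What consumers learn affects welfare but cancels from \eqref{R}. If $s=w$, there is nothing to learn, and \eqref{R} holds whatever a refusing consumer observes.

\section{Value of Social Data}

\subsection{The Price of Consent}
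We first allow a general product market. Suppose that $s$ takes values in a finite product set $S$, with a full-support prior $\mu_0$. Let $\Pi(\mu)$ and $U_i(\mu)$ be the expected payoffs of the producer and of consumer $i$ at the public belief $\mu\in\Delta(S)$. Assume only that they are continuous, and let $W=\Pi+\sum_iU_i$. If $\mu_X$ denotes the posterior induced by $X$, a monotone policy earns
\begin{equation}\label{Rgen}
\E[W(\mu_X)]-\sum_i\E[U_i(\mu_{X_{-i}})]-\Pi(\mu_0).
\end{equation}
Objective \eqref{R} is the case $\Pi(\mu)=\sum_ia_i(\E_\mu v_i)^2$ and $U_i(\mu)=-b_i(\E_\mu v_i)^2$.

The beliefs that can be reached without consumer $i$ form the set
\[
\Delta_i\triangleq\{\mu:\ \mu(s)/\mu_0(s)\text{ depends only on }s_{-i}\}.
\]
Let $\mathcal C_i$ be the set of continuous convex functions $c_i$ on $\Delta(S)$ with $c_i\geq-U_i$ on $\Delta_i$. We write $\cav$ for the concave envelope.

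\begin{proposition}[Price of Consent]\label{dual}
The maximum of \eqref{Rgen} over monotone policies exists and equals
\[
\inf_{c_i\in\mathcal C_i}\ \cav\Big[W+\sum\nolimits_ic_i\Big](\mu_0)-\Pi(\mu_0).
\]
\end{proposition}

The intermediary behaves like a planner with an added taste for information. The multiplier $c_i$ extends consumer $i$'s loss from the beliefs that she cannot prevent to all beliefs.

\subsection{A Spectral Bound}
We return to \eqref{R} and to arbitrary signal spaces. Let $\mathcal H$ be the space of square-integrable functions of $s$ with mean zero, with covariance as the inner product. The functions that the other consumers cannot predict form the subspace
\[
H_i\triangleq\{\phi\in\mathcal H:\ \E[\phi\mid s_{-i}]=0\}.
\]
Subtracting $\phi_i\in H_i$ from $v_i$ changes no forecast made without consumer $i$. This suggests the multiplier $c_i(\mu)=b_i(\E_\mu[v_i-\phi_i])^2$.

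Let $u\otimes u$ be the operator $f\mapsto\ip{u}{f}u$. For $\phi=(\phi_1,\dots,\phi_N)$ with $\phi_i\in H_i$, define
\begin{equation}\label{Q}
Q(\phi)\triangleq\sum_i\Big[b_i\,(v_i-\phi_i)\otimes(v_i-\phi_i)-(b_i-a_i)\,v_i\otimes v_i\Big].
\end{equation}
This is a symmetric operator of finite rank. Denote its nonzero eigenvalues by $\omega_k$, the associated orthonormal eigenfunctions by $\psi_k$, and the sum of its positive eigenvalues by $\tr_+Q(\phi)$.

\begin{proposition}[Spectral Bound]\label{bound}
For every data structure, every monotone policy and every such $\phi$,
\[
R\leq\tr_+Q(\phi)-\sum_{\omega_k>0}\omega_k\,\E\big[\var[\psi_k\mid X]\big]-\sum_{\omega_k<0}|\omega_k|\,\var\big[\E[\psi_k\mid X]\big].
\]
In particular, $R^*\leq\tr_+Q(\phi)$.
\end{proposition}

\section{Optimal Data Intermediation}

\subsection{Gaussian Data}
Let $(w,s)$ be jointly Gaussian, with scalar signals and with $\Sigma\triangleq\var[s]$ nonsingular. Let $\Lambda_{ij}\triangleq\cov[w_i,s_j]$, and let $D_a$ and $D_b$ be the diagonal matrices of the weights. For a diagonal matrix $T$, define
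\[
Q_T\triangleq\Sigma^{-1/2}\Big[(\Lambda-T)^{\top}D_b(\Lambda-T)-\Lambda^{\top}(D_b-D_a)\Lambda\Big]\Sigma^{-1/2}.
\]
For a symmetric matrix $K$ with $0\prec K\preceq I$, the \emph{noise policy} $K$ is the report policy
\[
x=s+\xi,\qquad\xi\sim\mathcal N\big(0,\ \Sigma^{1/2}(K^{-1}-I)\Sigma^{1/2}\big).
\]

\begin{proposition}[Optimal Data Policy]\label{gauss}
For Gaussian data, the optimal profit is attained and equals
\begin{equation}\label{main}
R^*=\min_{T\text{ diagonal}}\ \tr_+Q_T.
\end{equation}
Let $T^*$ be a minimizer, and let $K^*$ maximize $\min_T\tr(KQ_T)$ over $0\preceq K\preceq I$.
\begin{enumerate}
\item If $K^*$ is invertible, the noise policy $K^*$ is optimal. In every case, the profit of the noise policy $(1-\eta)K^*+\eta I$ converges to $R^*$ as $\eta\downarrow0$.
\item Let $u$ be an eigenvector of $Q_{T^*}$. If its eigenvalue is positive, every optimal policy reveals $u^{\top}\Sigma^{-1/2}s$ exactly. If its eigenvalue is negative, every optimal policy leaves the expectation of this statistic unchanged.
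\end{enumerate}
\end{proposition}

A choice among all families of experiments thus reduces to a convex problem in $N$ numbers. The matrix $K^*$ is the identity on the positive eigenspace of $Q_{T^*}$ and vanishes on the negative eigenspace. The optimal noise is therefore absent in some directions, unbounded in others, and interior only where the eigenvalue is zero.

The solution is explicit in a symmetric network. Let $s=w+\sigma e$, with $e$ independent of $w$ and $\sigma\geq0$. Place the consumers on a circle, and suppose that the covariances of $w$ and of $e$ depend only on distance. Then $\Lambda=\var[w]$ and $\Sigma$ have common eigenvectors, the principal components, with eigenvalues $\lambda_k$ and $\gamma_k$. Set $\rho\triangleq1/\sqrt3$.

\begin{corollary}[Networks]\label{network}
Under the baseline weights,
\[
R^*=\min_{t\in\mathbb R}\ \sum_k\frac{\max\{3(\lambda_k-t)^2-\lambda_k^2,\,0\}}{8\gamma_k}.
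\]
The profit is positive if and only if $\lambda_{\max}>(2+\sqrt3)\lambda_{\min}$. In that case, any minimizer $t$ satisfies
\[
\lambda_{\min}\leq\frac{t}{1+\rho}\leq\frac{t}{1-\rho}\leq\lambda_{\max}.
\]
An optimal policy reveals the components with $\lambda_k$ outside $[t/(1+\rho),\,t/(1-\rho)]$. It leaves unchanged the expectations of those strictly inside.
\end{corollary}

The components with small variance are contrasts between similar consumers. They are worth little to the producer. But they let him reconstruct the market-wide components when one report is missing, and this lowers every payment.

Market size alone does not make trade profitable. Suppose that $N\geq4$ is even and that only adjacent consumers are correlated, with coefficient $\alpha\in(0,1/2)$. Then $\lambda_{\max}/\lambda_{\min}=(1+2\alpha)/(1-2\alpha)$. No monotone policy is profitable, for any such $N$, unless $\alpha>1/(2\sqrt3)$.

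\subsection{Arbitrary Data}
We now drop all distributional assumptions. Let $V\subset\mathcal H$ be the span of $v_1,\dots,v_N$.

\begin{proposition}[Profitable Data Intermediation]\label{profit}
For every data structure, exactly one of the following holds.
\begin{enumerate}
\item There are $\phi_i\in V\cap H_i$ with $Q(\phi)\preceq0$. No monotone policy earns a positive profit.
\item Some report policy earns a strictly positive profit.
\end{enumerate}
\end{proposition}

The test takes place in a space of dimension at most $N$. The idea behind the second case is as follows. When signals are weak, data that are uncorrelated with all the $w_i$ cost nothing to first order. The intermediary collects such data with relatively high precision and uses them as check digits, from which a missing report can be reconstructed. The only obstacle is a combination of valuations that is exactly unpredictable from $s_{-i}$, that is, a nonzero element of $V\cap H_i$. Gaussian data supply such combinations because their regressions are linear. Most data structures do not.

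\begin{corollary}[Generic Harmful Trade]\label{generic}
Suppose that the weights are the baseline ones, that $s=w$, and that $\Sigma=\var[w]$ is nonsingular. Then $R^*=0$ if and only if both of the following hold:
\begin{enumerate}
\item $\E[w_i\mid w_{-i}]$ is an affine function of $w_{-i}$ for every $i$;
\item $\|I-T\Sigma^{-1}\|\leq1/\sqrt3$ in operator norm for some diagonal $T$.
\end{enumerate}
If $N\geq3$ and each $w_i$ ranges over a fixed finite set with at least two elements, then the first condition fails on an open set of full measure among full-support distributions.
\end{corollary}

When $s=w$, a dataset changes total surplus by $-\frac18\sum_iG_i(X)$, so every profitable policy destroys surplus. Corollary \ref{generic} concerns the existence of such trade. Its volume may be small when dependence is weak.

\begin{example}[Pairwise Independence]
Let $s=w\in\{-1,1\}^3$ have probability $(1+\eta w_1w_2w_3)/8$, with $0<\eta<1/3$. Any two valuations are independent. Complete data earn $\frac38(3\eta^2-1)$ and anonymized data earn $\frac38(3\eta^2-\frac13)$, so both lose money.

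Now let $x_i=rw_i$, where $r$ is a common fair random sign. Then
\[
\E[w_1\mid X]=\E[w_1\mid X_{-1}]=\eta w_2w_3,
\]
and likewise for the other consumers. Nobody is paid, and the profit is $3\eta^2/4$. This is optimal, since monotonicity implies $R\leq\frac14\sum_iG_i(s_{-i})$.
\end{example}

\subsection{Large Markets}\label{secLarge}
Consider the Gaussian version of BBG's additive model. All $w_i$ and $e_i$ have unit variance. The valuations have pairwise correlation $\alpha\in(0,1)$, and the errors have pairwise correlation $\beta\in[0,1]$. The eigenvalues for the market average and for the contrasts are
\begin{align*}
\lambda_1&=1+(N-1)\alpha, & \gamma_1&=\lambda_1+\sigma^2(1+(N-1)\beta),\\
\lambda_0&=1-\alpha, & \gamma_0&=\lambda_0+\sigma^2(1-\beta).
\end{align*}
The producer's entire fee for anonymized data is $\frac N4G_i(\bar s)=\lambda_1^2/(4\gamma_1)$, where $\bar s$ is the average signal. Set
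\[
t=(1+\rho)\lambda_0,\qquad\kappa=\frac{\sqrt3\,(\lambda_1-t)}{\lambda_0\gamma_1}.
\]

\begin{proposition}[Large Markets]\label{large}
Under the baseline weights, $R^*>0$ if and only if $N\alpha>(1+\sqrt3)(1-\alpha)$. If this holds and $N\geq1+\sqrt3\,\gamma_0/\lambda_0$, then
\[
R^*=\frac{3(\lambda_1-t)^2-\lambda_1^2}{8\gamma_1}\ \geq\ \frac N4G_i(\bar s)-1.19\,(1-\alpha).
\]
An optimal policy is $x_i=s_i+\nu_i-\bar\nu$, where the $\nu_i$ are independent centered Gaussians with variance $(N-1)/\kappa-\gamma_0$.
\end{proposition}

The optimal noise is negatively correlated, a possibility that common and idiosyncratic noise exclude. It hides each consumer and reveals the average exactly. In BBG, the intermediary relies on anonymization to capture the value of aggregate information. Here it captures that value, up to a constant for the whole market, with every report signed. Anonymization still helps in small markets, where the threshold for $N\alpha/(1-\alpha)$ in BBG's Appendix B is half of ours.

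\section{Implications for Consumer Privacy}

\subsection{Data Unions}
Posner and Weyl (2018) propose that consumers bargain collectively, and BBG list this among the possible remedies. Partition the consumers into $J\geq2$ unions. A union pools its members' data, accepts or refuses as a whole, and must be paid their total loss. The subscript $-i$ now refers to the consumers outside $i$'s union, and the profit is again \eqref{R}.

\begin{proposition}[Data Unions]\label{unions}
\strut
\begin{enumerate}
\item Propositions \ref{bound}--\ref{profit} and Corollary \ref{generic} hold for every partition into $J\geq2$ unions, with $T$ ranging over the matrices that are block diagonal for the partition.
\item Under the conditions of Proposition \ref{large}, suppose that the unions have equal size and that $J\geq1+\sqrt3\,\gamma_0/\lambda_0$. Then the optimal profit is exactly the same as without unions. If $\sigma=0$, this holds for every $J\geq3$, and there is an optimal policy under which total consumer surplus is also unchanged.
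\end{enumerate}
\end{proposition}

A single union does stop harmful trade, because $X_{-i}$ is then uninformative and the intermediary bears the consumers' full loss. With two or more unions, the intermediary can use each one's data against the others. In the second part of the proposition, it collects the market average and noisy contrasts between unions, which replace the contrasts between individuals.

\subsection{Intermediary with Commitment}\label{secCommit}
Finally, we return to individual consent and drop monotonicity. The intermediary can now commit to know less when a consumer accepts than when she refuses.

\begin{proposition}[Commitment]\label{commit}
Suppose that $a_i\leq b_i$ for all $i$. For every data structure, the maximum of \eqref{R} subject to consent alone is $\sum_ib_iG_i(s_{-i})$. It is attained by coded reports of which the intermediary sees only the sum. When all consumers accept, the producer learns nothing, and consumer $i$ pays $b_iG_i(s_{-i})$.
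\end{proposition}

Aggregation combined with arbitrary coding is thus a commitment device. It lets the intermediary charge each consumer for suppressing what others reveal about her. Monotonicity is the restriction that rules this out.

\section{Conclusion}
The protection that consent provides depends on how data may be collected. With Gaussian data, the best that an intermediary can do with signed reports is to add correlated noise, and \eqref{main} gives the resulting profit. With other data, it can exploit any nonlinearity in the dependence between consumers. Neither weak correlation nor partial unionization is then enough to rule out harmful trade.

Some questions remain open. Outside the Gaussian case, we have an upper bound, the sign of the optimal profit, and a dual formula for finite data, but no closed form. We do not show that report policies attain the value in Proposition \ref{dual}. The best policy that codes $N$ reports and then only permutes them earns at least as much as any report policy and at most the value in Proposition \ref{commit}, and we have not characterized it. Like BBG's baseline analysis, ours uses ex ante participation and the intermediary's best equilibrium.

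\section{Appendix}

We use two classical results.

\emph{Sion (1958).} Let $L(x,y)$ be concave and upper semicontinuous in $x$ on a compact convex set, and convex and lower semicontinuous in $y$ on a convex set. Then $\max_x\inf_yL=\inf_y\max_xL$.

\emph{Blackwell (1953).} With finitely many states, a signal whose posteriors have distribution $\tau$ has a garbling whose posteriors have distribution $\tau'$ if and only if $\int c\,d\tau'\leq\int c\,d\tau$ for all continuous convex $c$.

\begin{proof}[Proof of Proposition \ref{dual}]
By Bayes' rule, a signal satisfies consent for $i$ if and only if its posteriors lie in $\Delta_i$ almost surely. Let $\mathcal T$ be the set of tuples $(\tau,\tau_1,\dots,\tau_N)$ of distributions over beliefs such that $\tau$ has mean $\mu_0$ and $\tau_i$ is supported on $\Delta_i$. This set is convex and weakly compact. For continuous convex functions $c_1,\dots,c_N$, define
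\[
L=\int W\,d\tau-\sum_i\int U_i\,d\tau_i+\sum_i\Big(\int c_i\,d\tau-\int c_i\,d\tau_i\Big).
\]
By Blackwell's theorem, $\inf_cL=-\infty$ unless the tuple comes from a monotone policy. If it does, $\inf_cL$ equals \eqref{Rgen} plus $\Pi(\mu_0)$. Since $L$ is continuous and affine in each argument, Sion's theorem gives
\[
\max_{\mathcal T}\inf_cL=\inf_c\Big\{\cav\Big[W+\sum\nolimits_ic_i\Big](\mu_0)+\sum_i\max_{\Delta_i}(-U_i-c_i)\Big\}.
\]
Adding a constant to $c_i$ does not change the expression in braces. We may therefore normalize each maximum over $\Delta_i$ to zero, which puts $c_i$ in $\mathcal C_i$. Conversely, these maxima are nonpositive whenever $c_i\in\mathcal C_i$. Hence the infimum equals $\inf_{c_i\in\mathcal C_i}\cav[W+\sum_ic_i](\mu_0)$.
\end{proof}

We prove Propositions \ref{bound}--\ref{profit} and Corollary \ref{generic} for an arbitrary partition into at least two unions. This also proves the first part of Proposition \ref{unions}. We write $\mathcal U(i)$ for the union of consumer $i$. Individual consent is the case $\mathcal U(i)=\{i\}$.

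\begin{proof}[Proof of Proposition \ref{bound}]
By consent, $X_{-i}$ is independent of $s$ given $s_{-i}$. Hence $\E[\phi_i\mid X_{-i}]=0$. By monotonicity and Jensen's inequality,
\[
G_i(X_{-i})=\big\|\E[v_i-\phi_i\mid X_{-i}]\big\|^2\leq\big\|\E[v_i-\phi_i\mid X]\big\|^2.
\]
Define the symmetric operator $K$ on $\mathcal H$ by $Kf=\E[\E[f\mid X]\mid s]$, so that $\ip{f}{Kf}=\|\E[f\mid X]\|^2$. Substituting into \eqref{R} gives
\[
R\leq\tr(KQ(\phi))=\sum_k\omega_k\var\big[\E[\psi_k\mid X]\big].
\]
For $\omega_k>0$, write $\var[\E[\psi_k\mid X]]=1-\E[\var[\psi_k\mid X]]$.
\end{proof}

Both main results use the following lemma. Fix a finite-dimensional space $\mathcal E$ with $V\subset\mathcal E\subset\mathcal H$, and subspaces $Z_i\subset\mathcal E\cap H_i$. For a symmetric operator $K$ on $\mathcal E$ with $0\preceq K\preceq I$, let
\[
g_i(K)=\min_{\phi_i\in Z_i}\ip{v_i-\phi_i}{K(v_i-\phi_i)},\qquad
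\Phi(K)=\sum_i\big[b_ig_i(K)-(b_i-a_i)\ip{v_i}{Kv_i}\big].
\]
The minimum is a least-squares problem, so it is attained. Let $u_i=v_i-\phi_i$ at a minimizer. The first-order conditions give
\begin{equation}\label{foc}
Ku_i\perp Z_i,\qquad\ip{v_i}{Ku_i}=\ip{u_i}{Ku_i}=g_i(K).
\end{equation}

\begin{lemma}[Minimax]\label{minimax}
The function $\Phi$ is concave, and
\[
\max_K\Phi(K)=\min_{\phi_i\in Z_i}\tr_+Q(\phi),
\]
with both sides attained. If $K^*$ and $\phi^*$ attain them, then $K^*$ is the identity on the positive eigenspace of $Q(\phi^*)$ and vanishes on its negative eigenspace.
\end{lemma}

\begin{proof}
We have $\Phi(K)=\min_\phi\tr(KQ(\phi))$, so $\Phi$ is concave and upper semicontinuous. The function $\tr(KQ(\phi))$ is continuous and linear in $K$. It is convex in $\phi$ because $K\succeq0$ and $b_i>0$. Its maximum over $K$ is $\tr_+Q(\phi)$. Sion's theorem gives the equality. The minimum is attained because $\tr_+Q(\phi)\geq\tr Q(\phi)\to\infty$ as $\|\phi\|\to\infty$.

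Finally, $\tr(K^*Q(\phi^*))\geq\Phi(K^*)=\tr_+Q(\phi^*)$. Since $0\preceq K^*\preceq I$, this forces $K^*\psi_k=\psi_k$ when $\omega_k>0$ and $K^*\psi_k=0$ when $\omega_k<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gauss}]
Center all variables. Let $\mathcal E$ be the space of linear functions of $s$. We identify its elements with their coordinates in the orthonormal basis $\tilde s=\Sigma^{-1/2}s$.

\emph{Upper bound.} Let $z=\Sigma^{-1}s$, so that $\cov[z,s]=I$ and $v=\Lambda z$. For $j\in\mathcal U(i)$, the variable $z_j$ is uncorrelated with $s_{-i}$ and hence independent of it. Thus $Z_i\triangleq\operatorname{span}\{z_j:j\in\mathcal U(i)\}$ lies in $H_i$. Choosing $\phi_i\in Z_i$ for each $i$ means choosing $\phi=Tz$ with $T$ block diagonal, and the matrix of $Q(\phi)$ is then $Q_T$. Proposition \ref{bound} and Lemma \ref{minimax} give
\[
R^*\leq\min_T\tr_+Q_T=\Phi(K^*).
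\]

\emph{Attainment.} Given $0\preceq K\preceq I$, let
\[
X=K^{1/2}\tilde s+(I-K)^{1/2}\zeta,
\]
where $\zeta$ is an independent standard normal vector. Then $X$ is standard normal and $\cov[\tilde s,X]=K^{1/2}$, so $G_i(X)=\ip{v_i}{Kv_i}$.

Let $X_{-i}$ list the statistics $(K^{1/2}u_j)\cdot X$ for $j\in\mathcal U(i)$. Monotonicity is immediate. The $j$th statistic is the element $Ku_j$ of $\mathcal E$ plus a function of $\zeta$. By \eqref{foc}, $Ku_j$ is orthogonal to $Z_i$, so it has zero coefficients on the signals of $\mathcal U(i)$. Hence consent holds. By \eqref{foc} again, the $i$th statistic has variance $g_i(K)$ and covariance $g_i(K)$ with $w_i$. Thus $G_i(X_{-i})\geq g_i(K)$, and the policy earns at least $\Phi(K)$. Taking $K=K^*$ proves \eqref{main}. Part 2 now follows from Proposition \ref{bound} with $\phi=T^*z$.

\emph{Noise policies.} Let $K$ be invertible and set $M=\Sigma^{-1/2}K\Sigma^{-1/2}$. The reports have covariance $M^{-1}$. If $\Lambda_i$ is the $i$th row of $\Lambda$, then $\E[w_i\mid x]=\Lambda_iMx$, and so
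\[
G_i(X)=\Lambda_iM\Lambda_i^{\top}=\ip{v_i}{Kv_i}.
\]
The vector $Mx$ has covariance $M$. Within the span of $x$, its coordinates in $\mathcal U(i)$ span the orthogonal complement of $x_{-i}$. Hence $G_i(X_{-i})$ is the squared distance from $\Lambda_iMx$ to the span of those coordinates:
\[
G_i(X_{-i})=\min_{T_i}\,(\Lambda_i-T_i)M(\Lambda_i-T_i)^{\top}=g_i(K),
\]
where $T_i$ ranges over the row vectors supported on $\mathcal U(i)$. The noise policy $K$ therefore earns exactly $\Phi(K)$. By concavity,
\[
\Phi((1-\eta)K^*+\eta I)\geq(1-\eta)R^*+\eta\Phi(I),
\]
which proves part 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{network}]
The function $T\mapsto\tr_+Q_T=\max_K\tr(KQ_T)$ is convex and invariant under rotations of the circle. Averaging a minimizer over rotations gives a minimizer $T=tI$. The eigenvalues of $Q_{tI}$ are $(3(\lambda_k-t)^2-\lambda_k^2)/(8\gamma_k)$, which yields the formula.

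The $k$th eigenvalue is nonpositive exactly when $(1-\rho)\lambda_k\leq t\leq(1+\rho)\lambda_k$. Some $t$ meets all these conditions if and only if $(1-\rho)\lambda_{\max}\leq(1+\rho)\lambda_{\min}$, and $(1+\rho)/(1-\rho)=2+\sqrt3$.

Suppose that $R^*>0$. If $t<(1+\rho)\lambda_{\min}$, then every term of the sum is locally nonincreasing in $t$, and the term for $\lambda_{\max}$ is strictly decreasing. So $t$ is not a minimizer. The case $t>(1-\rho)\lambda_{\max}$ is symmetric. The description of optimal policies is part 2 of Proposition \ref{gauss}.
\end{proof}

The proof of Proposition \ref{profit} needs two further lemmas.

\begin{lemma}[Weak Signals]\label{weak}
Let $F$ be a bounded vector-valued function of $s$, let $\zeta$ be an independent standard normal vector, and let $v\in\mathcal H$. As $\varepsilon\downarrow0$,
\[
\var\big[\E[v\mid\varepsilon F+\zeta]\big]=\varepsilon^2\,|\E[vF]|^2+o(\varepsilon^2).
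\]
\end{lemma}

\begin{proof}
Let $\ell_y=\exp(\varepsilon\,y\cdot F-\varepsilon^2|F|^2/2)$. By Bayes' rule, the variance equals the integral of $(\E[v\ell_y])^2/\E[\ell_y]$ against the standard normal distribution of $y$. Since $\E[v]=0$, we have $\E[v\ell_y]/\varepsilon\to y\cdot\E[vF]$, while $\E[\ell_y]\to1$. For $\varepsilon\leq1$, both $|\E[v\ell_y]|/\varepsilon$ and $1/\E[\ell_y]$ are at most $Ce^{C|y|}$ for a constant $C$. The claim follows by dominated convergence.
\end{proof}

\begin{lemma}[Coded Reports]\label{code}
Let each $s_j$ take finitely many values, and let $\zeta$ be independent of $(w,s)$. For $l=0,\dots,N$, let $B_l$ be a nonempty set of consumers, and let $y_l$ be a real vector that is a function of $(s_{B_l},\zeta)$. There is a report policy under which the reports of $B_l$ determine $y_l$, and $X$ is a garbling of $(y_0,\dots,y_N)$.
\end{lemma}

\begin{proof}
Label the values of each signal by elements of $\mathbb Z_n$, for $n$ large enough. Consider one function $y(s_B,\zeta)$, extended arbitrarily to unused labels. Encode its values by a Borel injection into the circle $\mathbb T=\mathbb R/\mathbb Z$.

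The shared randomness contains $\zeta$, uniform shifts $\pi_j\in\mathbb Z_n$, and uniform keys $k_j(d)\in\mathbb T$, for $j\in B$ and $d\in\mathbb Z_n^B$, all independent. It determines the table
\[
\mathrm{Tab}(d)=y(d-\pi,\zeta)+\sum_{j\in B}k_j(d),\qquad d\in\mathbb Z_n^B.
\]
Consumer $j\in B$ reports the table, the pointer $d_j^*=s_j+\pi_j$, and the keys $k_j(d)$ for all $d$ with $d_j=d_j^*$.

All keys of entry $d^*$ are reported, so the reports determine $y(s_B,\zeta)$. Now condition on $(w,s,\zeta)$. The vector $d^*$ is uniform. Given $d^*$, the reported keys are independent and uniform. Every entry $d\neq d^*$ contains an unreported key that appears nowhere else, so these entries are independent and uniform as well. Entry $d^*$ is $y(s_B,\zeta)$ plus reported keys. The distribution of the reports therefore depends on $(w,s,\zeta)$ only through $y(s_B,\zeta)$.

Apply this construction to each $y_l$ with independent shifts and keys, and let each consumer submit all of her messages.
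\end{proof}

\begin{proof}[Proof of Proposition \ref{profit}]
If $Q(\phi)\preceq0$ for some $\phi$, then $R^*=0$ by Proposition \ref{bound}. Suppose that there is no such $\phi$ with $\phi_i\in V\cap H_i$. Apply Lemma \ref{minimax} with $\mathcal E=V$ and $Z_i=V\cap H_i$. The minimum is attained, so it is positive, and there is a $K$ with $\Phi(K)>0$. Write $g_i=g_i(K)$ and take $u_i$ as in \eqref{foc}.

\emph{Step 1: the statistics.} Let $(e_k)$ be an orthonormal basis of $V$. Define vectors $F$ and $\theta_i$ by
\[
F_k=K^{1/2}e_k,\qquad\theta_{ik}=\ip{K^{1/2}u_i}{e_k}.
\]
Then
\begin{equation}\label{ids}
|\E[v_iF]|^2=\ip{v_i}{Kv_i},\qquad\theta_i\cdot F=Ku_i,\qquad|\theta_i|^2=g_i.
\end{equation}
Let $L_i\subset\mathcal H$ consist of the functions of $s_{-i}$, so that $L_i^{\perp}=H_i$. The orthogonal projection of $L_i$ on $V$ is a subspace of $V$, and its orthogonal complement in $V$ is $V\cap H_i=Z_i$. By \eqref{foc}, $Ku_i$ lies in this subspace. Hence there is $h_i\in L_i$ whose projection on $V$ is $Ku_i$. It satisfies
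\begin{equation}\label{hids}
h_i-\theta_i\cdot F\perp V,\qquad\ip{v_i}{h_i}=g_i.
\end{equation}

\emph{Step 2: approximation.} For $\delta>0$, define
\[
\Gamma=\sum_i\bigg[\frac{b_i\ip{v_i}{h_i}^2}{g_i+\delta^2}-(b_i-a_i)\Big(|\E[v_iF]|^2+\frac1{\delta^2}\sum_j\ip{v_i}{h_j-\theta_j\cdot F}^2\Big)\bigg].
\]
By \eqref{ids} and \eqref{hids}, $\Gamma\to\Phi(K)$ as $\delta\downarrow0$. Fix $\delta$ with $\Gamma>0$. With $\delta$, the $g_i$ and the $\theta_i$ held fixed, $\Gamma$ is continuous in $(F,h)$ in the $L^2$ norm.

For each signal space, take an increasing sequence of finite partitions that generates the Borel sets. Replace $F$ by its conditional expectation given the cells of all signals. Replace $h_i$ by its conditional expectation given the cells of $s_{-i}$. By martingale convergence, $\Gamma$ stays positive for fine enough partitions. We may thus assume that $F$ and the $h_i$ depend only on these finitely many cells, that $h_i$ depends only on $s_{-i}$, and that $\Gamma>0$.

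\emph{Step 3: the policy.} Let $\zeta_0$ be a standard normal vector and $\zeta_1,\dots,\zeta_N$ standard normal scalars, all independent. Set
\[
y_0=\varepsilon F+\zeta_0,\qquad y_i=\varepsilon h_i+\theta_i\cdot\zeta_0+\delta\zeta_i,\qquad Y=(y_0,\dots,y_N).
\]
We have $y_j-\theta_j\cdot y_0=\varepsilon(h_j-\theta_j\cdot F)+\delta\zeta_j$. So $Y$ is equivalent to observing $\varepsilon F$ and all the $\varepsilon(h_j-\theta_j\cdot F)/\delta$, each with independent standard normal noise. The noise in $y_i$ has variance $g_i+\delta^2$. Lemma \ref{weak} gives
\begin{align*}
G_i(Y)&=\varepsilon^2\Big(|\E[v_iF]|^2+\frac1{\delta^2}\sum_j\ip{v_i}{h_j-\theta_j\cdot F}^2\Big)+o(\varepsilon^2),\\
G_i(y_i)&=\varepsilon^2\,\frac{\ip{v_i}{h_i}^2}{g_i+\delta^2}+o(\varepsilon^2).
\end{align*}
Apply Lemma \ref{code} to the cells of the signals. Take $B_0$ to be all consumers and $B_i$ to be those outside $\mathcal U(i)$. Under the resulting report policy, $X$ is equivalent to $Y$, and $X_{-i}$ determines $y_i$. Therefore
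\[
R\geq\sum_i\big[b_iG_i(y_i)-(b_i-a_i)G_i(Y)\big]=\varepsilon^2\Gamma+o(\varepsilon^2),
\]
which is positive for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
Center $w$ and let $z=\Sigma^{-1}w$. Here $v=w$, and $V$ is the space of linear functions of $w$. An element of $V\cap H_i$ is uncorrelated with $w_{-i}$, so it is a combination of the $z_j$ with $j\in\mathcal U(i)$. The candidates in Proposition \ref{profit} thus have the form $\phi=Tz$ with $T$ block diagonal. For $f=c^{\top}w$,
\[
8\ip{f}{Q(\phi)f}=3\,|(\Sigma-T)c|^2-|\Sigma c|^2.
\]
Hence $Q(\phi)\preceq0$ if and only if $\|I-T\Sigma^{-1}\|\leq1/\sqrt3$.

This inequality makes $T$ invertible, and so each of its blocks is invertible. The requirement that $\phi_i\in H_i$ for all $i$ is then equivalent to $z_i\in H_i$ for all $i$. For each union, the vector of its $z_i$ is an invertible linear transformation of the residual from the least-squares regression of its $w_i$ on $w_{-i}$. That residual has conditional mean zero exactly when the conditional expectations are affine. Proposition \ref{profit} gives the equivalence.

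For the last claim, full support makes $\Sigma$ nonsingular. Since $N\geq3$, the smallest union leaves $n\geq2$ consumers outside it. Take $i$ in that union. The vector $w_{-i}$ takes at least $2^n>n+1$ values, so not every function of it is affine. The function $\E[w_i\mid w_{-i}]$ can be chosen freely with values strictly between the extremes of $w_i$, so it is non-affine for some full-support distribution. After clearing denominators, affinity is therefore a nontrivial system of polynomial equations in the probabilities. Its solution set is closed and has measure zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large} and of part 2 of Proposition \ref{unions}]
The threshold for $R^*>0$ follows from Corollary \ref{network}, since $\lambda_1/\lambda_0=1+N\alpha/(1-\alpha)$. Assume that it holds, and consider $J\geq1+\sqrt3\,\gamma_0/\lambda_0$ equal unions. Individual consent is the case $J=N$.

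Let $P$ be the orthogonal projection on constant vectors. Let $P_J$ be the orthogonal projection on vectors that are constant within each union. Then
\[
\Lambda=\lambda_1P+\lambda_0(I-P),\qquad\Sigma=\gamma_1P+\gamma_0(I-P).
\]

\emph{Upper bound.} Since $t-\lambda_0=\rho\lambda_0$, we have $Q_{tI}=\omega P$, where
\[
\omega=\frac{3(\lambda_1-t)^2-\lambda_1^2}{8\gamma_1}.
\]
The threshold gives $t<(1-\rho)\lambda_1$, so $\omega>0$ and $\kappa>0$. Proposition \ref{gauss} gives $R^*\leq\omega$.

\emph{Lower bound.} Set
\[
M=\frac1{\gamma_1}P+\frac{\kappa}{J-1}(P_J-P),\qquad K=\Sigma^{1/2}M\Sigma^{1/2}.
\]
Since $\lambda_1\leq\gamma_1$, we have $\kappa\gamma_0\leq\sqrt3\,\gamma_0/\lambda_0\leq J-1$. Hence $0\preceq K\preceq I$, and $KP=P$.

If $i$ and $j$ are in the same union, the $(i,j)$ entries of $P$ and of $(P_J-P)/(J-1)$ both equal $1/N$. Therefore
\[
\big[(\Lambda-tI)M\big]_{ij}=\frac1N\Big[\frac{\lambda_1-t}{\gamma_1}-\rho\lambda_0\kappa\Big]=0.
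\]
These are the first-order conditions for $\phi_i=tz_i$ to attain $g_i(K)$. Thus $\Phi(K)=\tr(KQ_{tI})=\omega$. The proof of Proposition \ref{gauss} constructs a policy with this profit, so $R^*=\omega$ for every such $J$.

\emph{Remaining claims.} Using $\lambda_1\leq\gamma_1$ again,
\[
\omega\geq\frac{\lambda_1^2}{4\gamma_1}-\frac34t,\qquad\frac34(1+\rho)<1.19.
\]
For $J=N$, the matrix $K$ is invertible. The noise covariance is $M^{-1}-\Sigma=((N-1)/\kappa-\gamma_0)(I-P)$, which is the covariance of $(\nu_i-\bar\nu)_i$.

Finally, $\sum_iG_i(X)=\tr(\Lambda M\Lambda)=\lambda_1^2/\gamma_1+\kappa\lambda_0^2$ does not depend on $J$. Neither does the profit, and so neither do total payments. If $\sigma=0$, these quantities determine total consumer surplus, and the condition on $J$ reads $J\geq1+\sqrt3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{commit}]
Consent gives $G_i(X_{-i})\leq G_i(s_{-i})$. Since $a_i\leq b_i$, it follows from \eqref{R} that $R\leq\sum_ib_iG_i(s_{-i})$.

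Encode each signal by a Borel injection into $\mathbb T$. Consumer $j$ reports an $N\times N$ array over $\mathbb T$. She puts her coded signal in column $j$ of every row $i\neq j$. She fills row $j$ with independent uniform draws and puts zero elsewhere.

The sum of all the arrays has independent uniform entries whatever the value of $s$, so $G_i(X)=0$ for all $i$. If $i$ refuses, row $i$ of the sum displays $s_{-i}$, so $G_i(X_{-i})=G_i(s_{-i})$. Consumer $i$ knows her own draws and thus learns $s$ after either decision. Hence \eqref{R} applies, and the bound is attained.
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Acemoglu, D., A. Makhdoumi, A. Malekian and A. Ozdaglar (2022): ``Too Much Data: Prices and Inefficiencies in Data Markets,'' \emph{American Economic Journal: Microeconomics}, 14(4).

Bergemann, D., A. Bonatti and T. Gan (2022): ``The Economics of Social Data,'' \emph{RAND Journal of Economics}, 53(2), 263--296; arXiv:2004.03107.

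Blackwell, D. (1953): ``Equivalent Comparisons of Experiments,'' \emph{Annals of Mathematical Statistics}, 24.

Choi, J.\,P., D.-S. Jeon and B.-C. Kim (2019): ``Privacy and Personal Data Collection with Information Externalities,'' \emph{Journal of Public Economics}, 173.

Dworczak, P. and A. Kolotilin (2024): ``The Persuasion Duality,'' \emph{Theoretical Economics}, 19.

Dworczak, P. and G. Martini (2019): ``The Simple Economics of Optimal Persuasion,'' \emph{Journal of Political Economy}, 127.

Feige, U., J. Kilian and M. Naor (1994): ``A Minimal Model for Secure Computation,'' \emph{ACM Symposium on Theory of Computing}.

Ichihashi, S. (2021): ``The Economics of Data Externalities,'' \emph{Journal of Economic Theory}, 196, 105316.

Ishai, Y., E. Kushilevitz, S. Meldgaard, C. Orlandi and A. Paskin-Cherniavsky (2013): ``On the Power of Correlated Randomness in Secure Computation,'' \emph{Theory of Cryptography Conference}.

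Jehiel, P., B. Moldovanu and E. Stacchetti (1996): ``How (Not) to Sell Nuclear Weapons,'' \emph{American Economic Review}, 86.

Kamenica, E. and M. Gentzkow (2011): ``Bayesian Persuasion,'' \emph{American Economic Review}, 101.

Posner, E. and E.\,G. Weyl (2018): \emph{Radical Markets}, Princeton University Press.

Sabater, C., A. Bellet and J. Ramon (2020): ``An Accurate, Scalable and Verifiable Protocol for Federated Differentially Private Averaging,'' arXiv:2006.07218.

Segal, I. (1999): ``Contracting with Externalities,'' \emph{Quarterly Journal of Economics}, 114.

Sion, M. (1958): ``On General Minimax Theorems,'' \emph{Pacific Journal of Mathematics}, 8.

Smolin, A. and T. Yamashita (2026): ``Information Design in Smooth Games,'' arXiv:2202.10883.

Strack, P. and K.\,H. Yang (2024): ``Privacy-Preserving Signals,'' \emph{Econometrica}, 92.

Sun, R. (2026): ``The Privacy Externality of Disclosing Correlated Data,'' arXiv:2606.15947.

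Tamura, W. (2018): ``Bayesian Persuasion with Quadratic Preferences,'' working paper.

Vithana, S., V.\,R. Cadambe, F.\,P. Calmon and H. Jeong (2024): ``Correlated Privacy Mechanisms for Differentially Private Distributed Mean Estimation,'' arXiv:2407.03289.

\endgroup
\end{document}
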